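# Multiple-Antenna Fading Coherent Channels with Discrete Inputs: Exact Coefficients and Convergence of the High-SNR Expansion of the Constrained Capacity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the rate achieved by a finite constellation over a multiple-antenna fading channel known only to the receiver. For $M$ equiprobable inputs, Rodrigues determined the leading high-SNR coefficient of the gap to $\log M$ within a factor $4(M-1)$, and conjectured a complete expansion in powers of $1/\mathsf{snr}$. We prove the conjecture for all Rayleigh and Ricean models, with arbitrary input probabilities and space-time codebooks, and give a formula for every coefficient. The expansion converges, and for Rayleigh and nondegenerate Ricean fading a rearrangement of it equals the constrained capacity at every positive SNR. The average minimum mean-squared error (MMSE) and error probability also have convergent expansions. For vector inputs and nondegenerate fading, the first $n_r$ coefficients are sums of single-antenna quantities over the complex lines spanned by the constellation. We also obtain complete expansions for Nakagami, keyhole and cascaded models, and show that hypotheses on pairwise distances alone do not guarantee that a leading coefficient exists.

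## I. Introduction

With Gaussian inputs, the ergodic capacity of the $n_r\times n_t$ i.i.d. Rayleigh channel grows like $\min(n_t,n_r)\log s$, where $s$ is the signal-to-noise ratio [1]. With a finite constellation the rate saturates at the input entropy, and the high-SNR problem is to describe the remaining gap. On a fixed channel this gap decays exponentially. It has been analyzed through the I-MMSE identity [2] in [3] and [4].

Under fading the decay is typically polynomial. For $M$ equiprobable inputs, Rodrigues [5, Theorem 2] proved that

$$\bar I(s)=\log M-\epsilon'_d(s)\,s^{-d}+O(s^{-d-1}),\tag{1}$$

where $d$ is the diversity order. The function $\epsilon'_d(s)$ is only shown to lie between two multiples of a sum over pairs of inputs, and these multiples have ratio $4(M-1)$. Whether $\epsilon'_d(s)$ converges is left open. Section III of [5] conjectures further that there are constants $\epsilon'_k$ such that, for every $N$,

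$$\bar I(s)=\log M-\sum_{k=d}^{N}\epsilon'_k s^{-k}+o(s^{-N}),\tag{2}$$

with a matching expansion of the average MMSE.

The sharper results known to us concern channels that reduce to scalar ones. The closest is due to Ramos and Rodrigues [6], who derived complete asymptotic expansions for one transmit antenna by Mellin transforms. Souza and Huang [8] specialized that framework, with an explicit remainder, to Alamouti-type codes. Ouyang *et al.* [7] found exact leading constants for single-stream transmission over keyhole channels, but only decay orders for several streams.

The difficulty with several streams is that two inputs can be confused while the channel matrix is large. The usual rescaling around a deep fade [9] then produces a divergent integral. We remove the divergence by an exact inclusion–exclusion formula for the conditional entropy. Each term involves only some linear functions of the channel, and has Gaussian decay in all of them, so it can be rescaled in its own dimension.

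Several ingredients are borrowed. The integral representation of the logarithm is familiar in information theory [10], [11], as are Bonferroni-type bounds on error probabilities [12]. For non-Gaussian fading we use resolution of singularities in the manner of Atiyah [13] and Watanabe [14]. That tool was applied to noncoherent channels in [15].

### A. Contributions

- We prove (2) for the whole channel model of [5], with explicit coefficients and a convergent series (Theorem 1).
- We reduce the first $n_r$ coefficients to single-antenna quantities (Theorem 2).
- We determine the accuracy of the pairwise sum. The factor $4(M-1)$ can be replaced by $32$ when $n_r\ge2$, and by a factor of optimal order $\log M$ when $n_r=1$ (Theorem 3).
- We obtain complete expansions for a wide class of non-Gaussian models, and the exact multi-stream keyhole constant (Theorems 4 and 5).
- We exhibit a non-Gaussian channel with Rayleigh pairwise distances for which $\epsilon'_d(s)$ has no limit (Theorem 6).

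### B. Organization

Section II fixes the model, and Section III contains the general expansion. Section IV treats i.i.d. Rayleigh fading, and Section V treats other fading laws. Section VI gives consequences for precoding and shaping, and Section VII concludes. The longer proofs are in the appendices.

### C. Notation

Logarithms are natural, $\mathsf H$ denotes entropy, $\|\cdot\|$ is the Euclidean or Frobenius norm, and $\dagger$ is the conjugate transpose. The imaginary unit is $\mathrm i$. Complex Gaussian vectors are circularly symmetric about their means. We use multi-indices for monomials and for derivatives in real coordinates.

## II. System Model

The channel is

$$\mathbf Y=\sqrt s\,\mathbf H\mathbf X+\mathbf N,\tag{3}$$

where $\mathbf H\in\mathbb C^{n_r\times n_t}$, $\mathbf X$ and $\mathbf N$ are independent, and $\mathbf N$ has i.i.d. $\mathcal{CN}(0,1)$ entries. The input takes distinct values $\mathbf X_1,\dots,\mathbf X_M\in\mathbb C^{n_t\times t}$, $M\ge2$, with probabilities $q_i>0$. For vector inputs ($t=1$) we write $\mathbf x_i$.

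We call the fading *Gaussian* if $\mathrm{vec}(\mathbf H)$ is complex Gaussian, with any mean and covariance. It is *nondegenerate* if that covariance is nonsingular. The model of [5] is the special case

$$\mathbf H=\sqrt{\tfrac{K}{K+1}}\,\mathbf H_0+\sqrt{\tfrac1{K+1}}\,\boldsymbol\Theta_R^{1/2}\mathbf H_w\boldsymbol\Theta_T^{1/2},\tag{4}$$

where $\mathbf H_w$ has i.i.d. $\mathcal{CN}(0,1)$ entries.

We assume throughout that $\mathbf H(\mathbf X_j-\mathbf X_i)\ne\mathbf 0$ almost surely for $i\ne j$. Under Gaussian fading this event has probability zero or one, so the assumption only requires merging indistinguishable inputs.

The constrained capacity is $\bar I(s)=I(\mathbf X;\mathbf Y\mid\mathbf H)$, and its gap to the input entropy is

$$\Delta(s)=\mathsf H(\mathbf X)-\bar I(s)=\mathsf H(\mathbf X\mid\mathbf Y,\mathbf H).$$

The average MMSE satisfies

$$\overline{\mathsf{mmse}}(s)=\mathbb E\big\|\mathbf H\mathbf X-\mathbb E[\mathbf H\mathbf X\mid\mathbf Y,\mathbf H]\big\|^2=-\Delta'(s).\tag{5}$$

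This is the identity of [2] averaged over $\mathbf H$. The averaging is justified because the conditional MMSE is at most $n_rt/s$. Finally, $\bar P_e(s)$ denotes the average error probability of maximum a posteriori detection.

## III. Exact Characterization of the Constrained Capacity

We first decompose $\Delta$ for an arbitrary fading law, then average each term under Gaussian fading, and finally simplify the leading coefficients.

A *cluster* is a pair $c=(i,S)$ with $\emptyset\ne S\subseteq\{1,\dots,M\}\setminus\{i\}$. Its random difference vector is

$$\mathbf V_c=\big(\mathrm{vec}(\mathbf H(\mathbf X_j-\mathbf X_i))\big)_{j\in S}.$$

For $\mathbf v=(\mathbf v_j)_{j\in S}$ with $\mathbf v_j\in\mathbb C^{n_rt}$, and for $\mathbf n\sim\mathcal{CN}(\mathbf 0,\mathbf I)$, put

$$L_j=\frac{q_j}{q_i}\exp\big(-\|\mathbf v_j\|^2+2\Re\,\mathbf v_j^\dagger\mathbf n\big),\tag{6}$$

and define

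$$\phi_c(\mathbf v)=q_i\,\mathbb E\int_0^\infty\frac{e^{-\xi}}{\xi}\prod_{j\in S}\big(1-e^{-\xi L_j}\big)\,d\xi,\qquad
\phi^e_c(\mathbf v)=q_i\Pr\{L_j>1\ \ \forall j\in S\}.\tag{7}$$

**Lemma 1.** *For every fading law and every $s>0$,*

$$\Delta(s)=\sum_c(-1)^{|S|-1}\,\mathbb E\,\phi_c(\sqrt s\,\mathbf V_c),\tag{8}$$

*and the same formula with $\phi_c^e$ gives $\bar P_e(s)$. Both functions in (7) are invariant under $\mathbf v\mapsto e^{\mathrm i\theta}\mathbf v$, and*

$$0\le\phi_c(\mathbf v),\ \phi^e_c(\mathbf v)\le\exp\Big(-\tfrac14\max_{j\in S}\|\mathbf v_j\|^2\Big).\tag{9}$$

*Moreover, $\phi_c$ is smooth, and $|\partial^\alpha\phi_c(\mathbf v)|$ is at most $C_\alpha(1+\|\mathbf v\|)^{|\alpha|}$ times the right side of (9).*

*Proof.* See Appendix A. ∎

The exponent in (9) contains the largest distance from $\mathbf X_i$ within the cluster, whereas the decay of the conditional entropy is governed by the smallest distance. This is why each $\phi_c$ is integrable.

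Now let the fading be Gaussian, so that $\mathbf V_c\sim\mathcal{CN}(\mathbf m_c,\boldsymbol\Sigma_c)$. Call $c$ *active* if $\mathbf m_c$ lies in the range of $\boldsymbol\Sigma_c$, that is, if $\mathbf 0$ is in the support of $\mathbf V_c$. All clusters are active in every Rayleigh model, however correlated, and in every nondegenerate Ricean model.

For an active cluster, let $r_c=\operatorname{rank}\boldsymbol\Sigma_c\ge1$. Write $\boldsymbol\Sigma_c=\mathbf T_c\mathbf T_c^\dagger$ and $\mathbf m_c=\mathbf T_c\boldsymbol\mu_c$, where $\mathbf T_c$ has $r_c$ independent columns. Set

$$\rho_c=\tfrac14\min_{\|\mathbf a\|=1}\max_{j\in S}\|(\mathbf T_c\mathbf a)_j\|^2>0,\tag{10}$$

and, for $n\ge0$,

$$\gamma_{c,r_c+n}=\frac{e^{-\|\boldsymbol\mu_c\|^2}}{\pi^{r_c}}\sum_{l=0}^n\frac{(-1)^{n-l}}{(n-l)!\,(l!)^2}\int_{\mathbb C^{r_c}}\phi_c(\mathbf T_c\mathbf a)\,\|\mathbf a\|^{2(n-l)}\,|\boldsymbol\mu_c^\dagger\mathbf a|^{2l}\,d\mathbf a.\tag{11}$$

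**Lemma 2.** *If $c$ is active, then $\mathbb E\,\phi_c(\sqrt s\,\mathbf V_c)=F_c(1/s)$ for a function $F_c$ holomorphic on $\Re z>-\rho_c$. Its Taylor series at zero is $\sum_{k\ge r_c}\gamma_{c,k}z^k$, and $\gamma_{c,r_c}>0$. If $c$ is inactive, this expectation and its derivative in $s$ are $O(e^{-\eta s})$ for some $\eta>0$.*

*Proof.* See Appendix B. ∎

With $c$ ranging over the active clusters, define

$$d=\min_c r_c,\qquad \rho=\min_c\rho_c,\qquad \epsilon'_k=\sum_{c:\,r_c\le k}(-1)^{|S|-1}\gamma_{c,k}.\tag{12}$$

Define $\epsilon''_k$ in the same way from $\phi^e_c$. The next theorem is our main result.

**Theorem 1.** *Consider (3) with Gaussian fading and any finite input distribution.*

*(a) Suppose all clusters are active. Then $z\mapsto\bar I(1/z)$ extends holomorphically to $\Re z>-\rho$. For $s>1/\rho$,*

$$\bar I(s)=\mathsf H(\mathbf X)-\sum_{k=d}^\infty\frac{\epsilon'_k}{s^k},\qquad
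\overline{\mathsf{mmse}}(s)=\sum_{k=d}^\infty\frac{k\,\epsilon'_k}{s^{k+1}},\qquad
\bar P_e(s)=\sum_{k=d}^\infty\frac{\epsilon''_k}{s^k}.\tag{13}$$

*These series converge absolutely, and $\epsilon'_d,\epsilon''_d>0$. Furthermore, for every $s>0$,*

$$\bar I(s)=\mathsf H(\mathbf X)-\sum_{k=d}^\infty\frac1{(1+2\rho s)^k}\sum_{l=d}^k\binom{k-1}{l-1}(2\rho)^l\,\epsilon'_l.\tag{14}$$

*(b) Suppose some clusters are inactive. Then (13) holds as $s\to\infty$ with additive errors $O(e^{-\eta s})$ for some $\eta>0$. If at least one cluster is active, the series converge for $s>1/\rho$ and $\epsilon'_d,\epsilon''_d>0$. Otherwise the series are empty.*

*Proof.* See Appendix C. ∎

Theorem 1 proves the conjecture (2) and its MMSE counterpart for every channel (4), including singular correlation matrices. In particular, the function $\epsilon'_d(s)$ in (1) can be replaced by a constant. In case (a), formula (14) shows that the high-SNR coefficients determine the whole rate curve.

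For vector inputs the leading coefficients have a simpler form. A *line* $\ell$ is a maximal set of at least two indices whose points lie on one complex affine line. Write these points as $\mathbf x_i=\mathbf x_\ell+a_i\mathbf u_\ell$, with $a_i\in\mathbb C$ and $\|\mathbf u_\ell\|=1$. Let $q_\ell=\sum_{i\in\ell}q_i$, and let $A_\ell$ take the value $a_i$ with probability $q_i/q_\ell$. With independent noise $n\sim\mathcal{CN}(0,1)$, define

$$\mathcal E_\ell(\tau)=q_\ell\,\mathsf H(A_\ell\mid\sqrt\tau A_\ell+n),\qquad
\mathcal M_\ell(k)=\frac1{(k-1)!}\int_0^\infty\tau^{k-1}\mathcal E_\ell(\tau)\,d\tau.\tag{15}$$

These are single-antenna quantities of the kind studied in [6]. The integrals are finite because $\mathcal E_\ell$ decays exponentially, by Lemma 1.

Let $\mathcal T$ be the set of clusters $(i,\{j,k\})$ whose three points are not on one line.

**Lemma 3.** *For vector inputs, every fading law and every $s>0$,*

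$$\max_{c\in\mathcal T}\mathbb E\,\phi_c(\sqrt s\,\mathbf V_c)\ \le\ \sum_\ell\mathbb E\,\mathcal E_\ell\big(s\|\mathbf H\mathbf u_\ell\|^2\big)-\Delta(s)\ \le\ \sum_{c\in\mathcal T}\mathbb E\,\phi_c(\sqrt s\,\mathbf V_c),\tag{16}$$

*where both bounds are zero if $\mathcal T$ is empty.*

*Proof.* See Appendix D. ∎

**Theorem 2.** *Consider vector inputs and nondegenerate Gaussian fading. Let $g_\ell$ be the density of $\|\mathbf H\mathbf u_\ell\|^2$. Then $d=n_r$ and*

$$\epsilon'_k=\sum_\ell\mathcal M_\ell(k)\,g_\ell^{(k-1)}(0),\qquad n_r\le k<2n_r.\tag{17}$$

*For $k=2n_r$ the left side is strictly smaller than the right side, unless the whole constellation lies on one line.*

*Proof.* See Appendix D. ∎

## IV. The Canonical i.i.d. Rayleigh Fading Coherent Channel

When $\mathbf H=\mathbf H_w$, we have $g_\ell(x)=x^{n_r-1}e^{-x}/(n_r-1)!$ for every line. Hence

$$\epsilon'_k=(-1)^{k-n_r}\binom{k-1}{n_r-1}\sum_\ell\mathcal M_\ell(k),\qquad n_r\le k<2n_r.\tag{18}$$

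We now compare the leading coefficient with the pairwise sum of [5]. Define

$$W=\frac1M\sum_{i\ne j}\|\mathbf x_i-\mathbf x_j\|^{-2n_r},\qquad
\kappa_k=4^k\int_0^\infty\frac{dy}{(1+y^2)^{k+1}\cosh(\pi y/2)}.\tag{19}$$

**Theorem 3.** *For equiprobable vector inputs over the i.i.d. Rayleigh channel,*

$$\frac{\kappa_{n_r}W}{\Gamma_M}\le\epsilon'_{n_r}\le\kappa_{n_r}W,\qquad
\Gamma_M=\begin{cases}32,&n_r\ge2,\\ 16(1+\log M),&n_r=1.\end{cases}\tag{20}$$

*The upper bound is attained if and only if no three points lie on a complex line. For $n_r=1$, the order $\log M$ cannot be reduced.*

*Proof.* Let $b(x)=\mathbb E\log(1+L)$, where $\log L$ is real Gaussian with mean $-x$ and variance $2x$. Then $\mathbb E L^\theta=e^{-x\theta(1-\theta)}$. We use the Mellin transform

$$\int_0^\infty L^{-\theta-1}\log(1+L)\,dL=\frac{\pi}{\theta\sin\pi\theta},\qquad 0<\Re\theta<1.$$

Inverting it along $\theta=(1+\mathrm iy)/2$ and taking expectations gives

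$$b(x)=\int_0^\infty\frac{e^{-x(1+y^2)/4}}{(1+y^2)\cosh(\pi y/2)}\,dy,\qquad\text{so}\qquad\frac1{(k-1)!}\int_0^\infty x^{k-1}b(x)\,dx=\kappa_k.$$

Fix a line $\ell$. With $v_j=\sqrt\tau(a_j-a_i)$ in (6),

$$\mathcal E_\ell(\tau)=\frac1M\sum_{i\in\ell}\mathbb E\log\Big(1+\sum_{j\in\ell\setminus\{i\}}L_j\Big).$$

The logarithm is at least each $\log(1+L_j)$ and at most their sum. The second inequality is strict exactly when $|\ell|\ge3$. Writing $\delta_i=\min_{j\in\ell\setminus\{i\}}|a_i-a_j|$, we obtain

$$\frac{\kappa_{n_r}}M\sum_{i\in\ell}\delta_i^{-2n_r}\le\mathcal M_\ell(n_r)\le\frac{\kappa_{n_r}}M\sum_{i\ne j\in\ell}|a_i-a_j|^{-2n_r}.\tag{21}$$

Each pair lies on exactly one line, so (18) gives the upper bound in (20) and its equality case.

For the lower bound, let $J_i=\{j\in\ell\setminus\{i\}:\delta_j\ge\delta_i\}$. The open discs of radius $\delta_i/2$ centered at the points of $J_i\cup\{i\}$ are disjoint. Suppose the $l$-th closest point of $J_i$ is at distance $R$ from $a_i$. Then $R\ge\delta_i$, and comparing areas gives

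$$(l+1)\delta_i^2/4\le(R+\delta_i/2)^2.$$

Hence $R^2\ge\delta_i^2\max(1,l/8)$. Every unordered pair has $j\in J_i$ or $i\in J_j$, so

$$\sum_{i\ne j\in\ell}|a_i-a_j|^{-2n_r}\le2\sum_{l=1}^M\min(1,8/l)^{n_r}\sum_{i\in\ell}\delta_i^{-2n_r}\le\Gamma_M\sum_{i\in\ell}\delta_i^{-2n_r}.$$

The two sides of (21) therefore differ by a factor of at most $\Gamma_M$, which proves (20).

Finally, take $n_t=n_r=1$ and square $M$-QAM. The ratio $W/\epsilon'_1$ is scale invariant, so assume unit spacing. The inequality $1+\sum L_j\le(1+\sum\sqrt{L_j})^2$ and Jensen's inequality give

$$\mathcal E_\ell(\tau)\le2\log\sum_{a\in\mathbb Z[\mathrm i]}e^{-\tau|a|^2/4}.$$

The right side is integrable on $(0,\infty)$, so $\epsilon'_1$ is bounded in $M$. On the other hand, $W\ge\frac14\sum_{0<|a|\le\sqrt M/2}|a|^{-2}$, where $a\in\mathbb Z[\mathrm i]$, and this grows like $\log M$. ∎

For $n_r=1$ the upper constant is $\kappa_1\approx2.209$, against $3$ in [5].

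**Example 1.** Let $\mathbf x$ be uniform on $\{\pm1\}^{n_t}/\sqrt{n_t}$. Real points on a complex line lie on a real line, which meets a sphere at most twice. BPSK spatial multiplexing therefore attains the upper bound:

$$\epsilon'_{n_r}=\kappa_{n_r}\sum_{l=1}^{n_t}\binom{n_t}{l}\Big(\frac{n_t}{4l}\Big)^{n_r}.$$

## V. Other Fading Coherent Channels

### A. Antenna-Correlated and Ricean Fading Channels

Consider (4) with positive definite correlation matrices, and put $\theta_\ell=\mathbf u_\ell^\dagger\boldsymbol\Theta_T\mathbf u_\ell$. The vector $\mathbf H\mathbf u_\ell$ has covariance $\theta_\ell\boldsymbol\Theta_R/(K+1)$. As shown in Appendix D, $g_\ell^{(n_r-1)}(0)$ is $\pi^{n_r}$ times its density at the origin. Theorem 2 thus gives

$$\epsilon'_{n_r}=\frac{(K+1)^{n_r}}{\det\boldsymbol\Theta_R}\sum_\ell\frac{\mathcal M_\ell(n_r)}{\theta_\ell^{n_r}}\exp\Big(-\frac K{\theta_\ell}\,\mathbf u_\ell^\dagger\mathbf H_0^\dagger\boldsymbol\Theta_R^{-1}\mathbf H_0\mathbf u_\ell\Big).\tag{22}$$

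This identity replaces the bounds in [5, Theorems 3–5].

Let $p_{ij}$ be the density of $\|\mathbf H(\mathbf x_i-\mathbf x_j)\|^2$. For $i,j\in\ell$ we have $p_{ij}^{(n_r-1)}(0)=g_\ell^{(n_r-1)}(0)\,|a_i-a_j|^{-2n_r}$. Since (21) holds for each line, (20) and its equality case extend to all nondegenerate Gaussian fading, with $W=\frac1M\sum_{i\ne j}p_{ij}^{(n_r-1)}(0)$.

### B. Non-Gaussian Fading Channels

Suppose the entries of $\mathbf H$ are polynomials in a random vector $\mathbf w\in\mathbb R^n$ with density

$$f(\mathbf w)\prod_{b=1}^B|R_b(\mathbf w)|^{\beta_b}.\tag{23}$$

Here $f$ is a Schwartz function, the $R_b$ are nonzero real polynomials, and $\beta_b\ge0$. This class contains independent Nakagami entries with parameter at least one and uniform phases. It is closed under sums and products of independent matrices, so it also contains keyhole, double-scattering and cascaded channels.

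**Theorem 4.** *For such a channel and any finite input distribution, there are a set $\Lambda\subset(0,\infty)$ with finitely many points in each bounded interval, and polynomials $\Pi_\lambda$ of degree less than $n$, such that for every $A>0$,*

$$\bar I(s)=\mathsf H(\mathbf X)-\sum_{\lambda\in\Lambda,\ \lambda\le A}\Pi_\lambda(\log s)\,s^{-\lambda}+o(s^{-A}).\tag{24}$$

*Termwise differentiation gives $\overline{\mathsf{mmse}}(s)$ with error $o(s^{-A-1})$.*

*Proof.* See Appendix E. ∎

For multi-stream keyhole transmission without channel knowledge at the transmitter, [7] shows that $\Delta(s)=O(1/s)$. Lemma 3 supplies the constant.

**Theorem 5.** *Consider vector inputs and $\mathbf H=\mathbf h_r\mathbf h_t^\dagger$ with independent factors. Assume that $\mathbb E\|\mathbf h_r\|^{-2}<\infty$, and that $\mathbf h_t$ has a continuous density bounded by $Ce^{-\eta\|\mathbf h\|^2}$ for some $C,\eta>0$. If $f_\ell$ is the density of $\mathbf h_t^\dagger\mathbf u_\ell$, then*

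$$\lim_{s\to\infty}s\,\Delta(s)=\pi\,\mathbb E\|\mathbf h_r\|^{-2}\sum_\ell f_\ell(0)\,\mathcal M_\ell(1).\tag{25}$$

*Proof.* Let $\Delta_1$ be the gap of the channel $\mathbf h_t^\dagger$. Every surjective linear image of $\mathbf h_t$ has a bounded continuous density. By (9), the right side of (16) for this channel is therefore $O(s^{-2})$.

The density $g_\ell$ of $|\mathbf h_t^\dagger\mathbf u_\ell|^2$ is bounded and continuous, with $g_\ell(0)=\pi f_\ell(0)$. The term of line $\ell$ in (16) equals $s^{-1}\int_0^\infty\mathcal E_\ell(\tau)g_\ell(\tau/s)\,d\tau$. Thus $s\Delta_1(s)$ is bounded on $(0,\infty)$ and tends to $\pi\sum_\ell f_\ell(0)\mathcal M_\ell(1)$. Matched filtering gives $\Delta(s)=\mathbb E\,\Delta_1(s\|\mathbf h_r\|^2)$, and (25) follows by dominated convergence. ∎

### C. Insufficiency of Pairwise Hypotheses

The proof of (1) in [5] uses only regularity of the densities $p_{ij}$. Our theorems use the joint law of the differences, and some assumption of this kind is necessary.

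**Theorem 6.** *There is a $1\times2$ fading channel with three equiprobable inputs such that $p_{ij}(x)=e^{-x}$ for all $i\ne j$, but $s\Delta(s)$ has no limit as $s\to\infty$.*

*Proof.* Let the inputs form an equilateral triangle of unit side in $\mathbb R^2\subset\mathbb C^2$. Two of its edges form a basis of $\mathbb C^2$, so a row vector can map the inputs to a translate of any prescribed triple in $\mathbb C$. Let $\mathbf G_0$ map them to a unit equilateral triangle. For $k=1,2,3$, let $\mathbf G_k$ map them to a translate of $\{0,1,2\}$ with $\mathbf x_k$ in the middle.

For a real $\omega\ne0$ to be chosen, and $x>0$, put

$$f_1(x)=\tfrac1{200}\big(1+\cos(\omega\log x)\big)\mathbf 1_{\{x\le1\}},\qquad f_0(x)=e^{-x}-\tfrac23f_1(x)-\tfrac1{12}f_1(x/4).$$

Then $f_0\ge0$, because $e^{-4}>3/400$, and $\int f_0+\int f_1=1$. Let $\mathbf H$ equal $\sqrt x\,\mathbf G_0$ with weight $f_0(x)\,dx$, and $\sqrt x\,\mathbf G_k$ with weight $\frac13f_1(x)\,dx$ for $k=1,2,3$. Each squared pairwise distance has density

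$$f_0(x)+\tfrac23f_1(x)+\tfrac1{12}f_1(x/4)=e^{-x}.$$

Let $\mathcal E_0$ and $\mathcal E_1$ be the scalar conditional entropies, as in (15), of the equilateral and evenly spaced triples. Then

$$\Delta(s)=\int_0^\infty e^{-x}\mathcal E_0(sx)\,dx+\int_0^1f_1(x)D(sx)\,dx,$$

where $D(\tau)=\mathcal E_1(\tau)-\frac23\mathcal E_0(\tau)-\frac13\mathcal E_0(4\tau)$. All three functions are integrable, so

$$s\Delta(s)=\text{const}+\tfrac1{200}\,\Re\Big(s^{-\mathrm i\omega}\int_0^\infty\tau^{\mathrm i\omega}D(\tau)\,d\tau\Big)+o(1).\tag{26}$$

For a bounded zero-mean scalar input $A$, the low-SNR expansion of [16] reads

$$I(A;\sqrt\tau A+n)=\tau\,\mathbb E|A|^2-\tfrac{\tau^2}2\big((\mathbb E|A|^2)^2+|\mathbb EA^2|^2\big)+o(\tau^2).$$

It gives $\mathcal E_0=\log3-\tau/3+\tau^2/18+o(\tau^2)$ and $\mathcal E_1=\log3-2\tau/3+4\tau^2/9+o(\tau^2)$. Hence $D(\tau)=\tau^2/9+o(\tau^2)$, and $D\not\equiv0$. The integral in (26) is the Fourier transform of the nonzero integrable function $e^yD(e^y)$, so it is nonzero for some $\omega\ne0$. For that $\omega$, (26) oscillates. ∎

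## VI. Designs

### A. Precoding

Let the input pass through a nonsingular precoder $\mathbf P$ into a nondegenerate correlated Rayleigh channel. Applying Theorem 2 to $\mathbf H\mathbf P$ gives the exact high-SNR objective

$$\epsilon'_{n_r}(\mathbf P)=\frac1{\det\boldsymbol\Theta_R}\sum_\ell\frac{\mathcal M_\ell(n_r)}{(\mathbf u_\ell^\dagger\mathbf P^\dagger\boldsymbol\Theta_T\mathbf P\mathbf u_\ell)^{n_r}}.\tag{27}$$

The weights $\mathcal M_\ell(n_r)$ do not depend on $\mathbf P$. A singular precoder can merge lines, an effect that pairwise distances do not detect.

**Example 2.** Take i.i.d. Rayleigh fading and $\mathbf x$ uniform on $\{\pm1\}^2/\sqrt2$. The precoders $\mathbf I$ and $\left[\begin{smallmatrix}1&\mathrm i\\0&0\end{smallmatrix}\right]$ have equal power and give identical pairwise distances. By Example 1, the first has $\epsilon'_{n_r}=\kappa_{n_r}(2^{1-n_r}+4^{-n_r})$. The second produces QPSK, for which $\mathcal E_\ell(\tau)=2b(2\tau)$ and $\epsilon'_{n_r}=\kappa_{n_r}2^{1-n_r}$.

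The isotropic precoder optimizes the bound in [5], but here it does not optimize the rate. For $n_r=1$ it loses $10\log_{10}(5/4)\approx0.97$ dB against the second precoder.

### B. Probabilistic Shaping

For a fixed constellation, let $C(s)$ be the maximum of $\bar I(s)$ over the probabilities $\mathbf q$. Let $\mathbf q_0$ be the uniform distribution.

**Theorem 7.** *Under the hypotheses of Theorem 1(a), $C(s)$ and a maximizer $\mathbf q^*(s)$ are given by convergent power series in $1/s$ for large $s$. If $\mathbf g$ is the gradient of $\epsilon'_d$ along the simplex at $\mathbf q_0$, then*

$$\mathbf q^*(s)=\mathbf q_0-\frac{\mathbf g}{Ms^d}+O(s^{-d-1}),\qquad C(s)-\bar I(s)\big|_{\mathbf q_0}=\frac{\|\mathbf g\|^2}{2Ms^{2d}}+O(s^{-2d-1}).$$

*Proof.* See Appendix F. ∎

## VII. Conclusions

For Rayleigh and nondegenerate Ricean fading, the constrained capacity of every finite constellation is analytic in $1/\mathsf{snr}$ at infinite SNR. Degenerate Ricean fading adds only exponentially small terms. This settles the conjecture of [5] and replaces its bounds by identities.

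Two questions remain open. We have not shown that $\rho$ is the exact radius of convergence. Also, for vector inputs the coefficients from order $2n_r$ onward are given only by (12), whose number of terms can be exponential in $M$. An efficient way to evaluate them would be useful.

## Appendix A: Proof of Lemma 1

Condition on $\mathbf H$ and on $\mathbf X=\mathbf X_i$, and take $\mathbf v_j=\sqrt s\,\mathrm{vec}(\mathbf H(\mathbf X_j-\mathbf X_i))$. Then $L_j$ is the ratio of the posterior probabilities of $j$ and $i$. Ties have probability zero, since $\mathbf v_j\ne\mathbf 0$. Therefore

$$\Delta(s)=\sum_iq_i\,\mathbb E\log\Big(1+\sum_{j\ne i}L_j\Big),\qquad\bar P_e(s)=\sum_iq_i\Pr\bigcup_{j\ne i}\{L_j>1\}.\tag{28}$$

Inclusion–exclusion gives the formula for $\bar P_e$. For the entropy, Frullani's integral gives

$$\log\Big(1+\sum_jL_j\Big)=\int_0^\infty\frac{e^{-\xi}}\xi\Big[1-\prod_je^{-\xi L_j}\Big]d\xi.\tag{29}$$

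The bracket equals $\sum_{S\ne\emptyset}(-1)^{|S|-1}\prod_{j\in S}(1-e^{-\xi L_j})$, which proves (8). Phase invariance follows from the circular symmetry of $\mathbf n$.

Fix any $j\in S$. Dropping the other factors in (7) and using $\log(1+x)\le\sqrt x$ gives $\phi_c\le q_i\mathbb E\sqrt{L_j}$. Markov's inequality gives the same bound for $\phi_c^e$. Completing the square,

$$q_i\sqrt{L_j}\,e^{-\|\mathbf n\|^2}=\sqrt{q_iq_j}\,e^{-\|\mathbf v_j\|^2/4}\,e^{-\|\mathbf n-\mathbf v_j/2\|^2}.\tag{30}$$

Hence $q_i\mathbb E\sqrt{L_j}\le e^{-\|\mathbf v_j\|^2/4}$. Since $j$ was arbitrary, (9) follows.

For the derivatives, expand all factors in (7) except the $j$-th. With $B_U=1+\sum_{k\in U}L_k$, this gives

$$\phi_c(\mathbf v)=q_i\sum_{U\subseteq S\setminus\{j\}}(-1)^{|U|}\,\mathbb E\big[\log(B_U+L_j)-\log B_U\big].\tag{31}$$

The bracket is $h(\log L_j-\log B_U)$, where $h(x)=\log(1+e^x)$ satisfies $|h^{(m)}(x)|\le C_me^{x/2}$ for every $m\ge0$. The function $\log B_U$ is nonnegative, and its derivatives of positive order in the variables $\log L_k$ are bounded. Each $\log L_k$ is quadratic in $\mathbf v$, with gradient $O(\|\mathbf v\|+\|\mathbf n\|)$.

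By the chain rule, the derivative $\partial^\alpha_{\mathbf v}$ of the bracket is bounded by $C_\alpha(1+\|\mathbf v\|+\|\mathbf n\|)^{|\alpha|}\sqrt{L_j}$. This justifies differentiation under the expectation, and (30) gives the stated bound. ∎

## Appendix B: Proof of Lemma 2

Let $c$ be active, and drop it from the subscripts of $r$, $\mathbf T$ and $\boldsymbol\mu$. In distribution, $\mathbf V_c=\mathbf T\mathbf w$ with $\mathbf w\sim\mathcal{CN}(\boldsymbol\mu,\mathbf I_r)$. Substituting $z=1/s$ and $\mathbf a=\sqrt s\,\mathbf w$ gives

$$\mathbb E\,\phi_c(\sqrt s\,\mathbf V_c)=\frac{z^re^{-\|\boldsymbol\mu\|^2}}{\pi^r}\int_{\mathbb C^r}\phi_c(\mathbf T\mathbf a)\,e^{-z\|\mathbf a\|^2+2\sqrt z\,\Re\,\boldsymbol\mu^\dagger\mathbf a}\,d\mathbf a.$$

Replace $\mathbf a$ by $e^{\mathrm i\theta}\mathbf a$ and average over $\theta$. Phase invariance removes the odd powers of $\sqrt z$ and leaves

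$$F_c(z)=\frac{z^re^{-\|\boldsymbol\mu\|^2}}{\pi^r}\int_{\mathbb C^r}\phi_c(\mathbf T\mathbf a)\,e^{-z\|\mathbf a\|^2}\sum_{l\ge0}\frac{z^l|\boldsymbol\mu^\dagger\mathbf a|^{2l}}{(l!)^2}\,d\mathbf a.\tag{32}$$

The integrand is entire in $z$. By (9) and (10), its modulus is at most

$$\exp\Big(-(\rho_c+\Re z)\|\mathbf a\|^2+2\sqrt{|z|}\,\|\boldsymbol\mu\|\,\|\mathbf a\|\Big).$$

This is integrable, locally uniformly on $\Re z>-\rho_c$. Hence $F_c$ is holomorphic there and may be differentiated under the integral. Its Taylor coefficients at zero are (11). The first is positive because $\phi_c>0$.

If $c$ is inactive, let $\delta>0$ be the distance from $\mathbf m_c$ to the range of $\boldsymbol\Sigma_c$. Then $\|\mathbf V_c\|\ge\delta$ almost surely. By Lemma 1, both $\phi_c(\sqrt s\,\mathbf v)$ and $|s\,\partial_s\phi_c(\sqrt s\,\mathbf v)|$ are at most $Ce^{-s\|\mathbf v\|^2/(8|S|)}$. The claim follows with $\eta=\delta^2/(8|S|)$. ∎

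## Appendix C: Proof of Theorem 1

Let $F=\sum(-1)^{|S|-1}F_c$, summed over the active clusters. By Lemma 2, $F$ is holomorphic on $\Re z>-\rho$. Its Taylor series $\sum_{k\ge d}\epsilon'_kz^k$ therefore converges absolutely for $|z|<\rho$.

By (8), $\Delta(s)-F(1/s)$ is the contribution of the inactive clusters. It vanishes in case (a). In case (b), it and its derivative are exponentially small. This proves the first expansion in (13), and (5) gives the second. The representation (32) and the bound on inactive expectations use only (9) and phase invariance. They therefore apply to $\phi^e_c$, which gives the third expansion.

If $(i,S)$ is active and $j\in S$, then $\mathbf V_{(i,\{j\})}$ is a projection of $\mathbf V_{(i,S)}$. So $(i,\{j\})$ is active and has no larger rank. It follows that $d=r_c$ for some active $c=(i,\{j\})$. By (28), $\Delta(s)\ge\mathbb E\,\phi_c(\sqrt s\,\mathbf V_c)$, and hence $\epsilon'_d\ge\gamma_{c,d}>0$. For this cluster $\phi^e_c$ is positive away from the origin, so the same argument gives $\epsilon''_d>0$.

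Finally, $\zeta=z/(z+2\rho)$ maps $\Re z>-\rho$ conformally onto the unit disc. Thus $F(2\rho\zeta/(1-\zeta))$ equals its Taylor series for $|\zeta|<1$. Its coefficients follow from

$$z^l=(2\rho)^l\sum_{k\ge l}\binom{k-1}{l-1}\zeta^k.$$

For $z=1/s$ we have $\zeta=1/(1+2\rho s)\in(0,1)$, which proves (14). ∎

## Appendix D: Proofs of Lemma 3 and Theorem 2

*Proof of Lemma 3.* Fix $i$, $\mathbf H$, $\mathbf n$ and $\xi$. Introduce independent events $\Omega_j$, $j\ne i$, with probabilities $1-e^{-\xi L_j}$. The lines through $i$ partition the indices $j\ne i$. Let $Z$ count the lines through $i$ on which some $\Omega_j$ occurs. Then

$$\sum_{\ell\ni i}\Big[1-\prod_{j\in\ell\setminus\{i\}}e^{-\xi L_j}\Big]-\Big[1-\prod_{j\ne i}e^{-\xi L_j}\Big]=\mathbb E(Z-1)^+.$$

For every $(i,\{j,k\})\in\mathcal T$ we have $(Z-1)^+\ge\mathbf 1_{\Omega_j\cap\Omega_k}$. Conversely, $(Z-1)^+\le\binom Z2$, which is at most the sum of these indicators.

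Integrate against $e^{-\xi}d\xi/\xi$, average over $\mathbf n$ and $\mathbf H$, and sum over $i$ with weights $q_i$. By (7), the indicators produce the two bounds in (16). By (29), the second bracket produces $\Delta(s)$, and each line produces

$$\sum_{i\in\ell}q_i\,\mathbb E\log\Big(1+\sum_{j\in\ell\setminus\{i\}}L_j\Big).$$

Along $\ell$ we have $\mathbf v_j=\sqrt s\,(a_j-a_i)\mathbf H\mathbf u_\ell$. Only the noise component along $\mathbf H\mathbf u_\ell$ enters (6), so this sum equals $\mathbb E\,\mathcal E_\ell(s\|\mathbf H\mathbf u_\ell\|^2)$. ∎

*Proof of Theorem 2.* Under nondegenerate fading every cluster is active, and

$$r_c=n_r\dim\operatorname{span}\{\mathbf x_j-\mathbf x_i:j\in S\}.$$

Thus $d=n_r$, and $r_c=2n_r$ for $c\in\mathcal T$. If $\mathcal T\ne\emptyset$, Lemma 2 shows that the middle expression in (16) lies between two positive multiples of $s^{-2n_r}$ for large $s$. Otherwise that expression is zero.

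Let $f_\ell$ be the Gaussian density of $\mathbf H\mathbf u_\ell$. In polar coordinates,

$$g_\ell(x)=\tfrac12x^{n_r-1}\int_{\|\boldsymbol\omega\|=1}f_\ell(\sqrt x\,\boldsymbol\omega)\,d\boldsymbol\omega.$$

Odd powers of $\sqrt x$ cancel, so $g_\ell$ is analytic at zero, with $g_\ell^{(n_r-1)}(0)=\pi^{n_r}f_\ell(\mathbf 0)$. It is also bounded. Its Taylor polynomial of degree $N-1$ therefore approximates it within $C_Nx^N$ on all of $[0,\infty)$. Integrating against $\mathcal E_\ell(sx)$ gives

$$\mathbb E\,\mathcal E_\ell(s\|\mathbf H\mathbf u_\ell\|^2)=\sum_{k=n_r}^N\mathcal M_\ell(k)\,g_\ell^{(k-1)}(0)\,s^{-k}+O(s^{-N-1}).$$

Taking $N=2n_r$ and comparing with (13) through (16) proves both claims. ∎

## Appendix E: Proof of Theorem 4

We use Hironaka's theorem in the following form [13].

*Let $\Psi\not\equiv0$ be real analytic near a point of $\mathbb R^n$. There are a neighborhood $U$ of that point, a real analytic manifold $\tilde U$, and a proper analytic map $\varpi:\tilde U\to U$ that is an isomorphism over $\{\Psi\ne0\}$. Each point of $\tilde U$ is the origin of local coordinates in which $\Psi\circ\varpi$ is a monomial times a nonvanishing analytic function.*

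By (8), it suffices to expand $G(s)=\mathbb E\,\phi_c(\sqrt s\,\mathbf V_c)$ for one cluster. Here $\mathbf V_c$ is a nonzero polynomial map of $\mathbf w$.

*Step 1: compact support.* Split the integral over $\mathbf w$ with a smooth compactly supported cutoff equal to one on the unit ball. In the outer part, substitute $\mathbf w\mapsto\mathbf w/\|\mathbf w\|^2$. Since $f$ is Schwartz, $f(\mathbf w/\|\mathbf w\|^2)$ times any power of $\|\mathbf w\|$ extends smoothly to the origin. Both parts then have the form

$$\int\phi_c\big(\sqrt s\,\mathbf V(\mathbf w)/Q(\mathbf w)\big)\,\chi(\mathbf w)\prod_b|\tilde R_b(\mathbf w)|^{\beta_b}\,d\mathbf w,$$

where $\chi$ is smooth with compact support, and $\mathbf V$, $Q$, $\tilde R_b$ are polynomial and not identically zero.

*Step 2: monomial form.* Apply the theorem to $\Psi=Q\|\mathbf V\|^2\prod_b\tilde R_b$. By compactness and properness, partitions of unity reduce the integral to finitely many small charts with coordinates $\mathbf y$.

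By unique factorization of convergent power series, each factor of $\Psi$ is a monomial times a nonvanishing function in such a chart. The monomial of $\|\mathbf V\|^2$ has even exponents, say $\mathbf y^{2\alpha}$. Every component of $\mathbf V$ is then $O(|\mathbf y^\alpha|)$, and hence divisible by $\mathbf y^\alpha$. The Jacobian of $\varpi$ has no zeros off the coordinate hyperplanes, so its absolute value is smooth on each closed orthant.

After splitting into orthants and rescaling, $G$ is a finite sum of terms

$$G_0(s)=\int_{[0,1]^n}\phi_c\big(\sqrt s\,\mathbf y^\sigma\mathbf e(\mathbf y)\big)\,\mathbf y^\nu\,\psi(\mathbf y)\,d\mathbf y.$$

Here $\sigma\in\mathbb Z^n$ and $\nu\in[0,\infty)^n$. The functions $\mathbf e$ and $\psi$ are smooth on the cube, $\mathbf e$ never vanishes, and $\psi$ vanishes near the faces $y_a=1$.

*Step 3: Mellin transform.* For small $\Re\lambda>0$, Fubini's theorem gives

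$$\int_0^\infty s^{\lambda-1}G_0(s)\,ds=\int_{[0,1]^n}\mathbf y^{\nu-2\lambda\sigma}\,\Phi(\lambda,\mathbf y)\,d\mathbf y,\tag{33}$$

where

$$\Phi(\lambda,\mathbf y)=\psi(\mathbf y)\int_0^\infty s^{\lambda-1}\phi_c\big(\sqrt s\,\mathbf e(\mathbf y)\big)\,ds.$$

By Lemma 1, each function $(s\partial_s)^m\partial_{\mathbf y}^\alpha\phi_c(\sqrt s\,\mathbf e(\mathbf y))$ is bounded and decays exponentially in $s$, uniformly in $\mathbf y$. So $\Phi$ and its $\mathbf y$-derivatives are holomorphic for $\Re\lambda>0$. Integration by parts in $s$ shows that they decay faster than every power of $|\lambda|$ on closed vertical strips in that half-plane.

Now integrate (33) by parts $N$ times in each $y_a$ with $\sigma_a>0$. The boundary terms vanish, the exponent of $y_a$ rises by $N$, and a denominator $\prod_{l=1}^N(\nu_a+l-2\lambda\sigma_a)$ appears. As $N$ is arbitrary, (33) continues meromorphically to $\Re\lambda>0$ and still decays rapidly in vertical strips. Its poles have order at most $n$ and lie among the points $(\nu_a+l)/(2\sigma_a)$, with $l\ge1$ and $\sigma_a>0$.

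Apply Mellin inversion, and move the contour to $\Re\lambda=A'>A$, chosen so that $(A,A']$ contains no pole. The residues give the terms of (24). The remaining integral is $O(s^{-A'})$, and its derivative is $O(s^{-A'-1})$. Together with (5), this proves both claims. ∎

## Appendix F: Proof of Theorem 7

Extend $\phi_c$ by (31) to complex $\mathbf q$ so close to $\mathbf q_0$ that $|q_k/q_i|\le2\Re(q_k/q_i)$ for all $i,k$. Then $\Re B_U\ge1$, and

$$\big|\log(B_U+L_j)-\log B_U\big|\le\int_0^1\frac{|L_j|\,dx}{1+x\,\Re L_j}\le2\log(1+|L_j|).$$

So $|\phi_c|$ satisfies (9) up to a constant factor, and (32) is jointly holomorphic in $(\mathbf q,z)$. Near $(\mathbf q_0,0)$ we can therefore write

$$\bar I(1/z)=\mathsf H(\mathbf q)-z^dJ(\mathbf q,z),$$

where $J$ is holomorphic and $J(\mathbf q,0)=\epsilon'_d$.

On the hyperplane $\sum_iq_i=1$, the entropy has a critical point at $\mathbf q_0$ with Hessian $-M\mathbf I$. The holomorphic implicit function theorem gives a unique nearby critical point of $\bar I$, which depends holomorphically on $z$. By uniqueness it is real for real $z$. For small $z>0$ it is a global maximizer, because mutual information is concave in $\mathbf q$.

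The critical point equation gives $\mathbf q^*-\mathbf q_0=-z^d\mathbf g/M+O(z^{d+1})$. The gain over $\mathbf q_0$ is then

$$-\tfrac M2\|\mathbf q^*-\mathbf q_0\|^2-z^d\,\mathbf g^{\mathsf T}(\mathbf q^*-\mathbf q_0)+O(z^{2d+1})=\frac{\|\mathbf g\|^2}{2M}\,z^{2d}+O(z^{2d+1}).\qquad∎$$
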